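\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\avq}{\frac 1{|\mathcal Q|} \sum_{q \in \mathcal Q}}

\title[A prime and a semiprime]{Fractional powers of a prime and a semiprime: \\ the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Write $[\theta]$ for the integer part of $\theta$, and consider the equation
\begin{equation}\label{i.1}
  [m_1^c] + [m_2^c] = n
\end{equation}
with a fixed exponent $c > 1$. When $c > 2$, only $O(x^{2/c})$ integers $n \le x$ are represented, and when $c = 2$ the represented integers have density zero by a theorem of Landau. The natural range for \eqref{i.1} is therefore $1 < c < 2$. Deshouillers \cite{Desh} solved \eqref{i.1} for all large $n$ when $c < \frac 43$, and, after work of Gritsenko \cite{Grit}, Konyagin \cite{Kony} reached $c < \frac 32$.

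Once the variables are restricted multiplicatively, even solubility for almost all $n$ has been established only in part of the natural range. With two primes, Laporta \cite{Lapo} obtained $c < \frac {17}{16}$ and Baker \cite{Bake} obtained $c < \frac {24}{19}$. For the equation
\begin{equation}\label{i.2}
  [m^c] + [p^c] = n,
\end{equation}
in which $p$ is prime and $m$ is unrestricted, Balanzario, Garaev and Zuazua \cite{BGZ} treated almost all $n$ when $c < \frac {17}{11}$. Kumchev \cite{Kumc} showed that \eqref{i.2} has $O(x^{3(1 - 1/c) + \varepsilon})$ exceptions $n \le x$ when $c < \frac 32$, and finitely many when $c < \frac {16}{15}$. Yu \cite{Yu} improved the range for almost all $n$ to $c < \frac 12(1 + \sqrt 5)$, and the range for all large $n$ to $c < \frac {11}{10}$. Petrov and Tolev \cite{PeTo} solved \eqref{i.2} for $c < \frac {29}{28}$ and all large $n$ with an integer $m$ having at most $[52/(29 - 28c)] + 1$ prime factors.

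In this paper we solve \eqref{i.2} for almost all $n$ in the whole range $1 < c < 2$. Moreover, $m$ can be taken to be a prime multiplied by one very small prime.

\begin{theorem}\label{th1}
  Let $1 < c < 2$. There is a $\sigma = \sigma(c) > 0$ with the following property. If $x \ge 3$ and $(\log x)^{1/\sigma} \le Q \le x^{\sigma}$, then all but $O(xQ^{-\sigma})$ of the integers $n \le x$ can be written as
  \[
    n = [p_1^c] + [(qp_2)^c],
  \]
  where $p_1, p_2, q$ are primes and $Q < q \le 2Q$.
\end{theorem}

Thus almost all $n$ have such a representation with $q \le (\log n)^{2/\sigma}$, and the exceptional set is $O(x^{1 - \sigma^2})$ if the size of $q$ is left free. By the opening remarks, the range of $c$ is best possible.

The method also counts the representations. Let $r_k(n)$ be the number of solutions of \eqref{i.2} in which $m$ has exactly $k$ prime factors, counted with multiplicity.

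\begin{theorem}\label{th2}
  Let $1 < c < 2$ and $k \ge 2$. As $n \to \infty$ outside a set of density zero,
  \[
    r_k(n) \sim \frac {\Gamma(1/c)^2}{\Gamma(2/c)} \, \frac {n^{2/c - 1}}{(\log n)^2} \, \frac {(\log\log n)^{k - 1}}{(k - 1)!}.
  \]
\end{theorem}

\begin{theorem}\label{th3}
  Let $1 < c < 2$, and let $f$ be a multiplicative function with $|f| \le 1$. As $n \to \infty$ outside a set of density zero,
  \[
    \sum_{[m^c] + [p^c] = n} f(m) = \frac 1{\log n} \sum_{m^c \le n - 1} f(m)(n - m^c)^{1/c - 1} + o\bigg( \frac {n^{2/c - 1}}{\log n} \bigg).
  \]
\end{theorem}

For example, the M\"obius function cancels over the solutions of \eqref{i.2} for almost all $n$. Theorem~\ref{th1} also has a consequence with no exceptional set.

\begin{theorem}\label{th4}
  Let $1 < c < 2$. There is an $A = A(c)$ such that every large integer $n$ equals $[p_1^c] + [p_2^c] + [p_3^c] + [(qp_4)^c]$ for some primes $p_1, \dots, p_4$ and some prime $q \le (\log n)^A$.
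\end{theorem}

Our starting point is the fourth moment estimate of Robert and Sargos \cite{RoSa}. For every $c < 2$ and arbitrary bounded coefficients, it bounds the variance of the number of representations by about the square of the expected main term. Hence only a small additional saving is needed. We do not seek it in a pointwise bound for an exponential sum. Multiplying a variable by $q$ replaces its generating function $B(t)$ by $B(q^ct)$, and we show that the functions $|B(q^ct)|^2$ for different $q$ are, on average, almost orthogonal away from the origin. The Mellin transform reduces this to the fact that the Dirichlet polynomial $\sum_q q^{i\tau}$ is rarely large.

The use of one small prime factor, controlled by a high moment of its Dirichlet polynomial, comes from the work of Matom\"aki and Radziwi\l\l{} \cite{MaRa} on short intervals; Ter\"av\"ainen \cite{Tera} applied it to products of two primes. Averaging over dilations to make a sumset regular is familiar from the projection theorem in geometric measure theory (see Kaufman \cite{Kauf}). Here a power of $\log n$ dilations take the place of a continuum.

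The factor $q$ is essential to our argument. We do not obtain the case $k = 1$ of Theorem~\ref{th2}, which is Laporta's problem with two primes.

\medskip

\noindent
\textbf{Notation.} The letters $p$ and $q$ denote primes, and $\pi(x)$ counts the primes up to $x$. We put $e(\theta) = e^{2\pi i\theta}$ and $\hat\phi(t) = \int \phi(x)e(-tx) \, dx$, and we let $\| \theta \|$ be the distance from $\theta$ to $\mathbb Z$. The exponent $c \in (1, 2)$ is fixed throughout. Implied constants may depend on $c$, $k$ and an arbitrarily small $\varepsilon > 0$, but never on coefficient sequences.

\section{Proof of Theorem \ref{th1}: initial stage}
\label{s2}

Put $\gamma = 1/c$, $\beta = 2\gamma - 1$ and $\rho = \beta/800$, so that $0 < \beta < 1$. Let $N$ be large, suppose that
\begin{equation}\label{2.1}
  (\log N)^{4/\rho} \le Q \le N^{\beta/4},
\end{equation}
and let $\mathcal Q$ be the set of primes in $(Q, 2Q]$. We set
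\[
  X = N^{\gamma}, \quad P = X/Q, \quad \Delta = N^{9/10},
\]
and note that
\begin{equation}\label{2.2}
  (QP)^c = N, \qquad P^2 \ge N^{1 + \beta/2}.
\end{equation}
Let $a_h$ $(h \le X)$ and $b_l$ $(l \le P)$ be complex numbers of modulus at most $1$. For $q \in \mathcal Q$, define
\[
  R_q(n) = \sum_{[h^c] + [(ql)^c] = n} a_hb_l, \qquad
  R_q^*(n) = \frac 1{\Delta} \sum_{n \le h^c + (ql)^c < n + \Delta} a_hb_l.
\]
All our theorems rest on the estimate
\begin{equation}\label{2.3}
  \avq \sum_{n \in \mathbb Z} \big| R_q(n) - R_q^*(n) \big| \ll XPQ^{-\rho}.
\end{equation}
In this section, we deduce Theorem \ref{th1} from \eqref{2.3} and reduce \eqref{2.3} to a mean value estimate.

The prime number theorem holds in all intervals $[y, y + z]$ with $y^{3/4} \le z \le y$ (see \cite[Theorem 10.5]{IwKo}). Since $X\Delta/N \ge X^{4/5}$, for each fixed $\delta > 0$ we have
\begin{equation}\label{2.4}
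  \#\{ p : u \le p^c < u + \Delta \} = (1 + o(1)) \frac {\Delta u^{\gamma - 1}}{\log N} \qquad (\delta N \le u \le N).
\end{equation}
Take $a_h$ and $b_l$ to be the indicator function of the primes, and let $N/4 < n \le N/2$. If $l \le P/16$, then $N/8 \le n - (ql)^c \le N/2$. So \eqref{2.4} gives
\[
  R_q^*(n) \gg XPN^{-1}(\log N)^{-2}
\]
for every $q \in \mathcal Q$. If $n$ has no representation of the required kind, then $R_q(n) = 0$ for every $q \in \mathcal Q$. By \eqref{2.3} and \eqref{2.1}, the number of such $n$ in $(N/4, N/2]$ is
\[
  \ll NQ^{-\rho}(\log N)^2 \le NQ^{-\rho/2}.
\]
Now choose $\sigma = \rho/8$. For large $x$, the hypothesis of Theorem \ref{th1} implies \eqref{2.1} whenever $x^{1/2} \le N \le 2x$. We sum over the values $N = 2^{1 - j}x$ in this range and count the integers $n \le x^{1/2}$ trivially. This gives Theorem \ref{th1}.

We turn to \eqref{2.3}. By linearity, we may assume that $0 \le a_h, b_l \le 1$. With $y_{h, l} = [h^c] + (ql)^c$, the equation $[h^c] + [(ql)^c] = n$ says that $0 \le y_{h, l} - n < 1$. Put $\eta = Q^{-\rho}$, and choose smooth functions $\phi^{\pm}$ such that
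\[
  0 \le \phi^- \le \mathbf 1_{[0, 1)} \le \phi^+ \le 1, \qquad (\phi^{\pm})''' \ll \eta^{-3},
\]
and $\phi^+ = \phi^-$ outside the $\eta$-neighbourhood of $\{ 0, 1 \}$. For real $z$, let
\[
  F_q^{\pm}(z) = \sum_{h, l} a_hb_l \, \phi^{\pm}(y_{h, l} - z), \qquad
  D_q^{\pm}(z) = F_q^{\pm}(z) - \frac 1{\Delta} \int_0^{\Delta} F_q^{\pm}(z + v) \, dv.
\]
The integral $\int_0^{\Delta} \phi^{\pm}(y - n - v) \, dv$ is always $O(1)$. It equals $1 + O(\eta)$ when $2 \le y - n \le \Delta - 1$, and it vanishes unless $-1 < y - n < \Delta + 2$. Also, $y_{h, l}$ differs from $h^c + (ql)^c$ by less than $1$. Considering each pair $(h, l)$ separately, we find that
\[
  \sum_{n \in \mathbb Z} \big| F_q^{\pm}(n) - D_q^{\pm}(n) - R_q^*(n) \big| \ll XP\big( \eta + \Delta^{-1} \big) \ll \eta XP.
\]
Because $F_q^-(n) \le R_q(n) \le F_q^+(n)$, it follows that
\begin{equation}\label{2.5}
  \sum_{n \in \mathbb Z} \big| R_q(n) - R_q^*(n) \big| \ll \eta XP + \sum_{n \in \mathbb Z} \big( |D_q^+(n)| + |D_q^-(n)| \big).
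\end{equation}

Let $D$ be either of the functions $D_q^{\pm}$. It is supported in an interval of length $O(N)$, so Cauchy's inequality and Plancherel's theorem give
\[
  \sum_{n \in \mathbb Z} |D(n)| \le \int_{\mathbb R} \big( |D(z)| + |D'(z)| \big) \, dz
  \ll N^{1/2} \bigg( \int_{\mathbb R} (1 + |t|)^2 |\hat D(t)|^2 \, dt \bigg)^{1/2}.
\]
We introduce the functions
\[
  A(t) = \sum_{h \le X} a_h e\big( t[h^c] \big), \quad B(t) = \sum_{l \le P} b_l e(tl^c), \quad w(t) = \min\big( \Delta|t|, 1, t^{-2} \big).
\]
From the bounds
\[
  \widehat{\phi^{\pm}}(t) \ll \min\big( 1, |\eta t|^{-3} \big), \qquad 1 - \frac 1{\Delta} \int_0^{\Delta} e(tv) \, dv \ll \min( 1, \Delta|t| ),
\]
we get $(1 + |t|)|\hat D(t)| \ll \eta^{-3}|A(t)B(q^ct)|w(t)$. The right side is even in $t$, the coefficients being real. Suppose that
\begin{equation}\label{2.6}
  \avq \int_0^{\infty} |A(t)|^2 |B(q^ct)|^2 w(t)^2 \, dt \ll X^2P^2N^{-1}Q^{-8\rho}.
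\end{equation}
Then, by Cauchy's inequality, the average of the right side of \eqref{2.5} over $q \in \mathcal Q$ is
\[
  \ll XP\big( \eta + \eta^{-3}Q^{-4\rho} \big) \ll XPQ^{-\rho}.
\]
So \eqref{2.3} follows from \eqref{2.6}, which we prove in \S\ref{s4}.

\section{Mean values of exponential sums}

Let $(\xi_r)$ be a finite sequence of real numbers, and let $\mathcal N(\delta)$ be the number of quadruples with $|\xi_{r_1} + \xi_{r_2} - \xi_{r_3} - \xi_{r_4}| \le \delta$. If $|u_r| \le 1$ and $I$ is an interval of length $T$, then
\begin{equation}\label{3.1}
  \int_I \Big| \sum_r u_re(t\xi_r) \Big|^4 dt \ll T\mathcal N(1/T) \ll \int_0^T \Big| \sum_r e(t\xi_r) \Big|^4 dt.
\end{equation}
Both inequalities are standard. For the first, majorize $\mathbf 1_I$ by a constant multiple of a translate of $(\sin(\pi t/T)/(\pi t/T))^2$ and expand. For the second, insert the weight $\max(0, 1 - 2|t|/T)$, whose Fourier transform is non-negative and is $\gg T$ on $[-1/T, 1/T]$.

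\begin{lemma}\label{l1}
  Fix $\alpha > 1$. If $H \ge \frac 18$, $|u_\nu| \le 1$, and $I$ is an interval of length $S$, then
  \[
    \int_I \Big| \sum_{H < \nu \le 8H} u_\nu e(s\nu^{\alpha}) \Big|^4 ds \ll_{\alpha} H^{\varepsilon} \big( SH^2 + H^{4 - \alpha} \big).
  \]
\end{lemma}

\begin{proof}
  Robert and Sargos \cite[Theorem 2]{RoSa} proved that, for integers $M \ge 2$ and real $\delta > 0$, the inequality
  \[
    |\nu_1^{\alpha} + \nu_2^{\alpha} - \nu_3^{\alpha} - \nu_4^{\alpha}| \le \delta M^{\alpha}
  \]
  has $\ll_\alpha M^{2 + \varepsilon} + \delta M^{4 + \varepsilon}$ solutions in integers $\nu_i \in (M, 2M]$. For $H \ge 2$, we cover $(H, 8H]$ by $O(1)$ such intervals and apply \eqref{3.1} to each. For $H < 2$, the lemma is trivial.
\end{proof}

As $Q$ may be only a power of $\log N$, we cannot afford the factor $H^{\varepsilon}$ in the second term. It can be removed when $\alpha = c$ by van der Corput's transformation, which is also the tool used in \cite{RoSa}.

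\begin{lemma}\label{l2}
  Let $Y \ge 1$ and $|u_m| \le 1$, and let $I$ be an interval of length $T$. Then
  \begin{gather}
    \int_I \Big| \sum_{m \le Y} u_me(tm^c) \Big|^4 dt \ll Y^{4 - c} + TY^{2 + \varepsilon}, \label{3.2} \\
    \int_0^1 \Big| \sum_{m \le Y} u_me\big( t[m^c] \big) \Big|^4 dt \ll Y^{4 - c}. \label{3.3}
  \end{gather}
\end{lemma}

\begin{proof}
  The integral in \eqref{3.3} is at most $\mathcal N(2)$, formed with the numbers $m^c$, $m \le Y$. Since $4 - c > 2$, the bound \eqref{3.3} follows from \eqref{3.1} and \eqref{3.2} with $T = \frac 12$.

  In proving \eqref{3.2}, we may assume by \eqref{3.1} that $u_m = 1$ and $I = [0, T]$. By Minkowski's inequality, it is then enough to prove that
  \[
    \int_0^T |Z(t)|^4 \, dt \ll M^{4 - c} + TM^{2 + \varepsilon}, \qquad Z(t) = \sum_{M < m \le 2M} e(tm^c).
  \]
  Here $M$ may be assumed large. Let $t_0 = \frac 18M^{1 - c}$. For $0 < t \le t_0$, the Kusmin--Landau inequality \cite[Theorem 2.1]{GrKo} gives $Z(t) \ll \min( M, M^{1 - c}/t )$, so this range contributes $O(M^{4 - c})$. Dissecting the remaining range dyadically, we see that it suffices to prove
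  \begin{equation}\label{3.4}
    \int_V^{2V} |Z(t)|^4 \, dt \ll VM^{2 + \varepsilon} \qquad (V \ge t_0).
  \end{equation}

  Put $F = VM^c$. If $F \ge M^2$, then $M^{4 - c} \le VM^2$, and \eqref{3.4} follows from Lemma \ref{l1} with $\alpha = c$. Suppose that $F < M^2$, and put
  \[
    H = F/M, \quad \alpha = c/(c - 1), \quad s = s(t) = (1 - \gamma)(ct)^{-1/(c - 1)}.
  \]
  Then $\frac 18 \le H < M$. The function $g(y) = ty^c$ has derivative $\nu$ at $y_\nu = (\nu/ct)^{1/(c - 1)}$, and $g(y_\nu) - \nu y_\nu = -s\nu^{\alpha}$. For $V \le t \le 2V$, van der Corput's transformation \cite[Lemma 3.6]{GrKo} therefore reads
  \[
    Z(t) = \sum_{g'(M) \le \nu \le g'(2M)} \frac {e(\frac 18 - s\nu^{\alpha})}{g''(y_\nu)^{1/2}} + O\big( MF^{-1/2} + \log M \big).
  \]
  The range of $\nu$ lies in $(H, 8H]$, and the weights $g''(y_\nu)^{-1/2}$ are monotone and $O(MF^{-1/2})$. We remove the weights by partial summation and then complete the sum, obtaining
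  \[
    Z(t) \ll MF^{-1/2} \int_0^1 K(\theta) \Big| \sum_{H < \nu \le 8H} e(\theta\nu + s\nu^{\alpha}) \Big| \, d\theta + MF^{-1/2} + \log M.
  \]
  Here $K(\theta) = \min( 8H, \| \theta \|^{-1} )$, so $\int_0^1 K \ll \log M$.

  On $[V, 2V]$ we have $s \asymp S$ and $|dt/ds| \asymp V/S$, where $S = FH^{-\alpha}$. By Lemma \ref{l1}, uniformly in $\theta$,
  \[
    \int_V^{2V} \Big| \sum_{H < \nu \le 8H} e(\theta\nu + s\nu^{\alpha}) \Big|^4 dt \ll VM^{\varepsilon/2} \big( H^2 + H^4F^{-1} \big) \ll VM^{\varepsilon/2}H^2,
  \]
  because $H^2 < F$. Since $M^4F^{-2}H^2 = M^2$ and $M^4F^{-2} \ll M^2$, Minkowski's inequality now gives \eqref{3.4}.
\end{proof}

The next lemma is a form of \cite[Lemma 8]{MaRa}. From here on, $N, Q, \mathcal Q$ and $\rho$ are as in \S\ref{s2}.

\begin{lemma}\label{l3}
  Let $|\theta_q| \le 1$ and $\Pi(\tau) = |\mathcal Q|^{-1} \sum_{q \in \mathcal Q} \theta_qq^{i\tau}$. The set of $\tau \in [-2N^2, 2N^2]$ for which $|\Pi(\tau)| > Q^{-8\rho}$ has measure $O(N^{72\rho})$.
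\end{lemma}

\begin{proof}
  Let $r$ be the least integer with $Q^r \ge N^2$; then $Q^r \le N^3$. We can write
  \[
    \Pi(\tau)^r = |\mathcal Q|^{-r} \sum_{m \le (2Q)^r} d_mm^{i\tau}, \qquad |d_m| \le r!, \quad \sum_m |d_m| \le |\mathcal Q|^r.
  \]
  We have $|\mathcal Q| \gg Q/\log Q$. Hence, for an absolute constant $C$, the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IwKo} gives
  \[
    \int_{-2N^2}^{2N^2} |\Pi(\tau)|^{2r} \, d\tau \ll \frac {(2Q)^r \, r!}{|\mathcal Q|^r} \le (Cr\log Q)^r \le (3C\log N)^r \le Q^{8\rho r}.
  \]
  The last step uses \eqref{2.1}. The measure in question is thus $\ll Q^{24\rho r} \le N^{72\rho}$.
\end{proof}

We now come to the source of the saving in \eqref{2.6}. A function that is concentrated on a thin set, and is not too irregular, has little overlap with most of its dilates.

\begin{lemma}\label{l4}
  Let $G$ be a Lipschitz function on $[0, \infty)$ such that $G(t)$ and $G'(t)$ are $O_G(t^{-2})$ as $t \to \infty$. Put $\lambda_q = (q/Q)^c$. Then
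  \begin{multline*}
    \int_0^{\infty} \bigg| \avq G(\lambda_qt) \bigg|^2 dt
    \ll Q^{-16\rho} \int_0^{\infty} |G(t)|^2 \, dt \\
    + N^{72\rho} \bigg( \int_0^{\infty} |G(t)| \, t^{-1/2} \, dt \bigg)^2
    + N^{-4} \int_0^{\infty} |tG'(t)|^2 \, dt,
  \end{multline*}
  where the implied constant is independent of $G$.
\end{lemma}

\begin{proof}
  Consider the Mellin transform
  \[
    \widetilde G(\tau) = \int_0^{\infty} G(t) \, t^{-1/2 - i\tau} \, dt,
  \]
  for which $\int_{\mathbb R} |\widetilde G|^2 = 2\pi\int_0^{\infty} |G|^2$. The transform of $G(\lambda t)$ is $\lambda^{-1/2 + i\tau}\widetilde G(\tau)$. So the integral to be estimated equals
  \[
    \frac 1{2\pi} \int_{\mathbb R} |\Pi(c\tau)|^2 |\widetilde G(\tau)|^2 \, d\tau,
  \]
  where $\Pi$ is the polynomial of Lemma \ref{l3} with $\theta_q = \lambda_q^{-1/2}$. Note that $|\Pi| \le 1$.

  The points with $|\Pi(c\tau)| \le Q^{-8\rho}$ account for the first term of the bound. The other points of $[-N^2, N^2]$ have measure $O(N^{72\rho})$ by Lemma \ref{l3}, and estimating $\widetilde G$ trivially there gives the second term. Finally, integration by parts shows that the transform of $tG'(t)$ is $(i\tau - \frac 12)\widetilde G(\tau)$, whence
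  \[
    \int_{|\tau| > N^2} |\widetilde G(\tau)|^2 \, d\tau \le 2\pi N^{-4} \int_0^{\infty} |tG'(t)|^2 \, dt. \qedhere
  \]
\end{proof}

\section{Proof of Theorem \ref{th1}: conclusion}
\label{s4}

We prove \eqref{2.6} by applying Lemma \ref{l4} to the function
\[
  G(t) = |B(Q^ct)|^2w(t).
\]
There are three integrals to estimate. First, by \eqref{3.2} and \eqref{2.2}, for every $j \ge 0$,
\[
  \int_j^{j + 1} |B(Q^ct)|^4 \, dt \ll Q^{-c}P^{4 - c} + P^{2 + \varepsilon} \ll P^4N^{-1}.
\]
Summing over $j$ and using the decay of $w$, we get
\begin{equation}\label{4.1}
  \int_0^{\infty} G(t)^2 \, dt \ll P^4N^{-1}.
\end{equation}

Second, the distance from $l^c$ to the other frequencies of $B$ is $\gg l^{c - 1}$. The mean value theorem of Montgomery and Vaughan \cite[Corollary 2]{MoVa} then gives
\[
  \int_0^T |B(Q^ct)|^2 \, dt \ll Q^{-c} \sum_{l \le P} \big( Q^cT + l^{1 - c} \big) \ll TP + P^2N^{-1}
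\]
for all $T > 0$. Letting $T$ run over the numbers $2^j$, $j \in \mathbb Z$, we deduce that
\[
  \int_0^{\infty} G(t) \, t^{-1/2} \, dt \ll \sum_T w(T)T^{-1/2} \big( TP + P^2N^{-1} \big) \ll P + \Delta^{1/2}P^2N^{-1}.
\]
Since $80\rho = \beta/10$, this and \eqref{2.2} yield
\begin{equation}\label{4.2}
  \bigg( \int_0^{\infty} G(t) \, t^{-1/2} \, dt \bigg)^2 \ll P^4N^{-1} \big( N^{-\beta/2} + N^{-1/10} \big) \ll P^4N^{-1 - 80\rho}.
\end{equation}

Third, the derivative of $|B(Q^ct)|^2$ is $O(NP^2)$, and $|tw'(t)| \le 2w(t)$. Hence
\begin{equation}\label{4.3}
  \int_0^{\infty} |tG'(t)|^2 \, dt \ll N^2P^4 \int_0^{\infty} (1 + t^2)w(t)^2 \, dt \ll N^2P^4.
\end{equation}

Substituting \eqref{4.1}--\eqref{4.3} into Lemma \ref{l4} and noting that $Q^2 \le N$, we obtain
\begin{equation}\label{4.4}
  \int_0^{\infty} \bigg( \avq G(\lambda_qt) \bigg)^2 dt \ll \frac {P^4}N \big( Q^{-16\rho} + N^{-8\rho} + N^{-1} \big) \ll \frac {P^4}N Q^{-16\rho}.
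\end{equation}
The sum $A(t)$ has period $1$, so \eqref{3.3} gives
\begin{equation}\label{4.5}
  \int_0^{\infty} |A(t)|^4w(t)^2 \, dt \ll X^{4 - c} = X^4N^{-1}.
\end{equation}
As $1 \le \lambda_q \le 4$, we have $w(t) \le 16w(\lambda_qt)$, and therefore $|B(q^ct)|^2w(t) \le 16G(\lambda_qt)$. By Cauchy's inequality, \eqref{4.4} and \eqref{4.5}, the left side of \eqref{2.6} is
\[
  \ll \int_0^{\infty} |A(t)|^2w(t) \, \avq G(\lambda_qt) \, dt \ll X^2P^2N^{-1}Q^{-8\rho}.
\]
We have proved \eqref{2.6}, and with it \eqref{2.3} and Theorem \ref{th1}.

\section{Proofs of Theorems \ref{th2}, \ref{th3} and \ref{th4}}
\label{s5}

We keep the notation of \S\ref{s2}. In the proofs of Theorems \ref{th2} and \ref{th3}, $n$ runs over the integers in $(N/4, N/2]$. For a sequence $u = (u_m)$, put
\begin{gather*}
  R(n; u) = \sum_{[m^c] + [p^c] = n} u_m, \qquad R^*(n; u) = \frac 1{\Delta} \sum_{n \le m^c + p^c < n + \Delta} u_m, \\
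  \mathcal D(u) = \sum_n \big| R(n; u) - R^*(n; u) \big|.
\end{gather*}
Only terms with $m, p \le X$ occur in these sums. Clearly $\mathcal D$ is a seminorm, and
\begin{equation}\label{5.1}
  \mathcal D(u) \ll \pi(X) \sum_{m \le X} |u_m|.
\end{equation}

Let $Q_0 = (\log N)^{4/\rho}$, and let $Q$ run over the numbers $2^jQ_0 \le N^{\beta/4}$ with $j \ge 0$. The intervals $(Q, 2Q]$ partition an interval $(Q_0, Q_1]$, where $N^{\beta/4} < Q_1 \le 2X^{1/4}$. We call a sequence $v$ \emph{bilinear} if
\[
  v_m = \sum_Q \sum_{\substack{ql = m \\ Q < q \le 2Q}} \theta_qb_{Q, l}, \qquad |\theta_q| \le 1, \quad |b_{Q, l}| \le 1.
\]
If $ql \le X$ and $q > Q$, then $l \le X/Q$. So we may apply \eqref{2.3} for each $Q$, with $a_h$ the indicator function of the primes. This shows that every bilinear sequence satisfies
\begin{equation}\label{5.2}
  \mathcal D(v) \ll \sum_Q X^2Q^{-\rho} \ll X^2(\log N)^{-4}.
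\end{equation}

Suppose now that, for some $U \gg X/\log X$ and some bilinear sequence $v$,
\begin{equation}\label{5.3}
  \sum_{m \le X} |u_m| \le U, \qquad \sum_{m \le X} |u_m - v_m| = o(U).
\end{equation}
Then $\mathcal D(u) = o(U\pi(X))$, by \eqref{5.1} and \eqref{5.2}. Fix $\delta \in (0, \frac 12)$ and put
\[
  M_{\delta}(n; u) = \frac 1{\log n} \sum_{m^c \le (1 - \delta)n} u_m(n - m^c)^{\gamma - 1}.
\]
The terms of $R^*(n; u)$ with $m^c > (1 - \delta)n$ have $p^c \le \delta N$ when $N$ is large. Their absolute values, summed over $n$, are $O(\delta^{\gamma}U\pi(X))$. In the other terms, we count the primes $p$ by \eqref{2.4}. We conclude that \eqref{5.3} implies
\begin{equation}\label{5.4}
  \sum_n \big| R(n; u) - M_{\delta}(n; u) \big| \ll \big( \delta^{\gamma} + o(1) \big) U\pi(X),
\end{equation}
with an implied constant independent of $\delta$.

\begin{proof}[Proof of Theorem \ref{th2}]
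  Let $u$ be the indicator function of the integers with exactly $k$ prime factors, so that $R(n; u) = r_k(n)$. By Landau's theorem, the counting function of these integers satisfies
  \begin{equation}\label{5.5}
    \pi_k(y) \sim \frac {y(\log\log y)^{k - 1}}{(k - 1)! \log y}.
  \end{equation}
  Take $U = \pi_k(X)$ and $\theta_q = 1$. Let $b_{Q, l} = 1$ if $l$ is a product of $k - 1$ primes that all exceed $2Q$, and let $b_{Q, l} = 0$ otherwise. Then $v_m \in \{ 0, 1 \}$ and $v_m \le u_m$.

  Suppose that $m \le X$ and $u_m \ne v_m$, and let $q \le q'$ be the two smallest prime factors of $m$. One of the following holds.
  \begin{itemize}
    \item [i)] $q \le Q_0$. The number of such $m$ is at most
    \[
      \sum_{q \le Q_0} \pi_{k - 1}(X/q) \ll U \frac {\log\log Q_0}{\log\log X} = o(U).
    \]
    \item [ii)] $q > Q_1$. By an upper bound sieve, there are $O(X/\log X)$ such $m$. This is $o(U)$, because $k \ge 2$.
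    \item [iii)] $q \le q' \le \min(2q, Q_1)$. If $k = 2$, there are at most $Q_1^2 = o(U)$ such $m$. If $k \ge 3$, their number is
    \[
      \ll \pi_{k - 2}(X) \sum_q \sum_{q \le q' \le 2q} \frac 1{qq'} \ll \pi_{k - 2}(X) \sum_q \frac 1{q\log q} = o(U).
    \]
  \end{itemize}
  So \eqref{5.3} holds, and hence so does \eqref{5.4}.

  Denote the right side of the formula in Theorem \ref{th2} by $\mathfrak M(n)$; it has order $U\pi(X)/N$. We have
  \[
    \int_0^{((1 - \delta)n)^{\gamma}} (n - y^c)^{\gamma - 1} \, dy = \gamma n^{2\gamma - 1} \bigg( \frac {\Gamma(\gamma)^2}{\Gamma(2\gamma)} + O(\delta^{\gamma}) \bigg).
  \]
  By \eqref{5.5} and partial summation, $M_{\delta}(n; u) = (1 + O(\delta^{\gamma}) + o(1))\mathfrak M(n)$. Since $\delta$ is arbitrary, \eqref{5.4} gives
  \[
    \sum_n \bigg| \frac {r_k(n)}{\mathfrak M(n)} - 1 \bigg| = o(N).
  \]
  Write the left side as $\xi(N)^2N$, where $\xi(N) \to 0$. The summand exceeds $\xi(N)$ for at most $\xi(N)N$ integers $n$. As $N$ runs over the powers of $2$, these integers form a set of density zero, and the theorem follows.
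\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
  We use Tur\'an's inequality in the manner of K\'atai \cite{Kata}. Let $\omega(m)$ be the number of distinct primes in $(Q_0, Q_1]$ that divide $m$, and let
  \[
    \mathcal L = \sum_{Q_0 < q \le Q_1} \frac 1q \sim \log\log N.
  \]
  Take $u = f$, $U = X$, $\theta_q = f(q)/\mathcal L$ and $b_{Q, l} = f(l)$. Then $v_m = f(m)\omega(m)/\mathcal L$, apart from an error of $O(1/\mathcal L)$ for each $q > Q_0$ with $q^2 \mid m$. Tur\'an's inequality $\sum_{m \le X} (\omega(m) - \mathcal L)^2 \ll X\mathcal L$ therefore gives
  \[
    \sum_{m \le X} |u_m - v_m| \ll X\mathcal L^{-1/2} + XQ_0^{-1} = o(X).
  \]
  So \eqref{5.4} holds. The main term in Theorem \ref{th3} differs from $M_{\delta}(n; f)$ by at most
  \[
    \frac 1{\log n} \sum_{1 \le n - m^c < \delta n} (n - m^c)^{\gamma - 1} \ll \frac {1 + \delta^{\gamma}n^{2\gamma - 1}}{\log n}.
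  \]
  Since $U\pi(X)/N \asymp n^{2\gamma - 1}/\log n$, we may finish as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
  Let $n$ be large, put $Y = (n/4)^{\gamma}$, and let $\mathcal S$ be the set of integers $[p_1^c] + [p_2^c]$ with $p_1, p_2 \le Y$. Then $\mathcal S \subset [1, n/2]$. By Cauchy's inequality and \eqref{3.3},
  \[
    \pi(Y)^4 \le |\mathcal S| \int_0^1 \Big| \sum_{p \le Y} e\big( t[p^c] \big) \Big|^4 dt \ll |\mathcal S|Y^{4 - c},
  \]
  so $|\mathcal S| \gg n(\log n)^{-4}$. Theorem \ref{th1}, with $x = n$ and $Q = (\log n)^{5/\sigma}$, leaves only $O(n(\log n)^{-5})$ exceptions. Hence, for some $s \in \mathcal S$, we have $n - s = [p_3^c] + [(qp_4)^c]$ with $q \le 2Q$. This proves the theorem with $A = 6/\sigma$.
\end{proof}

\end{document}
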